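\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\JJ}{{\mathbf J}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
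\newcommand{\length}{\operatorname{length}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Displacement of Geodesible Coisotropic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed coisotropic submanifold of a geometrically bounded
symplectic manifold, and suppose that its characteristic foliation is totally
geodesic for some metric. We prove that if a Hamiltonian $H$ displaces $M$,
then a loop in one of the leaves bounds a disc whose symplectic area is positive
and less than the Hofer norm of $H$. This is a common generalization of the area
inequalities of Chekanov for Lagrangian submanifolds and of Bolle and Ginzburg
for stable coisotropic submanifolds.

We deduce that the displacement energy is positive for a class which is much
larger than that of stable submanifolds, provided that the areas of spheres in
$M$ form a discrete group. With no condition on spheres, we also prove positivity
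for every closed coisotropic submanifold whose characteristic foliation is
Riemannian or transversely affine.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The purpose of this paper is to extend the main theorem of Ginzburg's
\emph{Coisotropic intersections}, \cite[Theorem 2.7]{Gi07}, beyond stable
submanifolds and beyond aspherical ambient manifolds. Stability forces the
characteristic leaves to be flat. The condition that replaces it here allows
leaves with arbitrary curvature and, in particular, holds for every Lagrangian
submanifold.

\subsection{Displacement energy and leaf-wise discs}
Throughout, $(W^{2n},\omega)$ is a connected symplectic manifold and $M\subset W$
is a closed, connected coisotropic submanifold of codimension $k\geq 1$, with
characteristic foliation $\FF$. Hamiltonians $H\colon[0,1]\times W\to\R$ are
compactly supported, $\varphi_H$ is the time-one map, and
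$$
\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .
$$
We say that $H$ displaces $M$ if $\varphi_H(M)\cap M=\emptyset$. The displacement
energy $e(M)$ is the infimum of $\|H\|$ over such $H$. A \emph{leaf-wise disc} is
a map $z\colon D^2\to W$ sending $\p D^2$ to a single leaf of $\FF$. Its
symplectic area is denoted by $\omega(z)$.

Building on the work of Bolle, \cite{Bo}, Ginzburg proved three facts about a
stable submanifold $M$ of a symplectically aspherical manifold which is closed,
or wide and geometrically bounded. First, $e(M)>0$. Second, if some $H$ displaces
$M$, there is a leaf-wise disc $z$ of positive area. Third, if $M$ also has
restricted contact type, one can arrange that
\begin{equation}
\label{eq:ineq}
0<\omega(z)\leq\|H\| .
\end{equation}
He later removed the restricted contact type hypothesis and bounded the Maslov
index of $z$, \cite{Gi11}, and Bator\'eo carried this over to certain rational
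manifolds, \cite{Ba}. The first assertion was extended to other ambient manifolds
by Kerman, \cite{Ke}, and Usher, \cite{Us}.

Inequality \eqref{eq:ineq} is also known when $M$ is Lagrangian, \cite{Ch,Gr,Po},
and, more generally, when $\FF$ is a fibration, \cite{Zi}. It is false for general
$M$, because there are closed hypersurfaces in $\R^{2n}$ with no closed
characteristics, \cite{Gi95}.

A natural class containing both stable and Lagrangian submanifolds was singled
out by Usher, \cite[Section 7]{Us}, who also reports independent work of
Tonnelier. It consists of the submanifolds for which $\FF$ is totally geodesic in
some metric; we call them \emph{geodesible}. For closed $W$, Usher showed that a
displaceable geodesible submanifold carries a closed leaf-wise geodesic
contractible in $W$. This geodesic may be contractible in its leaf, and no
information on area is obtained. He also proved that $e(M)>0$ when
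$\omega(\pi_2(M))$ is discrete and no closed leaf-wise geodesic is contractible in
$M$, \cite[Theorem 1.9]{Us}. The following question is suggested in
\cite[Section 1.3]{Gi11}.

\begin{Question}
\label{quest}
Does every geodesible submanifold displaced by $H$ admit a leaf-wise disc
satisfying \eqref{eq:ineq}?
\end{Question}

We show that the answer is yes in every geometrically bounded manifold (Theorem
\ref{thm:main}). Moreover, when $\|H\|$ is small, the disc can be found inside
$M$. If a certain curvature of $M$ is bounded, as it is for all stable
submanifolds, the disc can even be replaced by a sphere in $M$. This gives a
criterion for $e(M)>0$ which includes the positivity results of Ginzburg and Usher
(Corollary \ref{cor:positive}). The same method shows that $e(M)>0$ whenever $\FF$
is Riemannian or transversely affine (Theorem \ref{thm:riem}). We do not prove
that $e(M)>0$ for all geodesible $M$; see Remark \ref{rmk:open}.

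\subsection{The method}
The proofs in \cite{Gi07,Gi11,Us} use Hamiltonian Floer theory. We use instead
holomorphic discs with boundary on the graph $\Gamma$ of $\FF$. That $\Gamma$ is an
immersed Lagrangian submanifold of $W\times W$ is observed in
\cite[Example 1.3]{Gi07}. There and in \cite{Zi}, the passage to a Lagrangian
submanifold is exploited when $\FF$ is a fibration. In general $\Gamma$ is not
compact, and the boundary of a disc could escape to infinity in $\Gamma$.

Two estimates rule this out. For a geodesible submanifold, the distance that a
path in $\Gamma$ travels towards infinity is bounded by the leaf-wise components of
its two projections to $M$ (Lemma \ref{lemma:length}). For any coisotropic
submanifold, the leaf-wise component of the boundary length of a holomorphic curve
is bounded by its area (Lemma \ref{lemma:reverse}). The latter is a coisotropic
version of the reverse isoperimetric inequality of Groman and Solomon, \cite{GS};
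see also \cite{Du}. With these estimates we can run Gromov's continuation
argument, \cite{Gr}, in the form used by Oh to prove Chekanov's theorem, \cite{Oh}
(cf.\ \cite{Ak} for compact immersed Lagrangians). Neither Floer homology nor
virtual techniques are needed.

\subsection{Organization of the paper}
Section \ref{sec:statements} contains definitions, examples and the statements of
the results. The geometry of the graph is studied in Section \ref{sec:graph}. In
Section \ref{sec:curves} we show that displacement produces a holomorphic sphere or
half-plane. The theorems are proved in Section~\ref{sec:proofs}.

\section{Displacement of geodesible coisotropic submanifolds}
\label{sec:statements}

\subsection{Geodesible submanifolds and their curvature}
Given a Riemannian metric on $M$, let $\xi$ be the orthogonal complement of $T\FF$,
let $\alpha\colon TM\to T\FF$ be the orthogonal projection, and write
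$X^\xi=X-\alpha(X)$. A path is \emph{horizontal} if it is tangent to $\xi$. The
linear holonomy along a leaf-wise path from $x$ to $y$ is a map
$h\colon\xi_x\to\xi_y$ preserving $\omega$.

Let $\bar\nabla$ be the Levi-Civita connection and let $\nabla=\alpha\circ\bar\nabla$
be the induced metric connection on $T\FF$. The $T\FF$-valued two-form
$\Theta=d^\nabla\alpha$ is given by
$$
\Theta(X,Y)=\nabla_X\alpha(Y)-\nabla_Y\alpha(X)-\alpha([X,Y])
=\alpha\big(\bar\nabla_YX^\xi-\bar\nabla_XY^\xi\big).
$$
For sections $X,Y$ of $\xi$ this is $-\alpha([X,Y])$. For every smooth map
$\sigma(a,b)$ to $M$,
\begin{equation}
\label{eq:structure}
\nabla_a\,\alpha(\p_b\sigma)-\nabla_b\,\alpha(\p_a\sigma)
=\Theta(\p_a\sigma,\p_b\sigma).
\end{equation}

\begin{Definition}
\label{def:geod}
The metric is \emph{geodesic} if all leaves of $\FF$ are totally geodesic, and $M$
is \emph{geodesible} if it admits such a metric. We say that $M$ has \emph{bounded
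curvature} if, for some geodesic metric and some constant $C_\Theta$,
\begin{equation}
\label{eq:bounded}
|\Theta(hX,hY)|\leq C_\Theta\,|X\wedge Y|
\end{equation}
for all linear holonomy maps $h\colon\xi_x\to\xi_y$ and all $X,Y\in\xi_x$.
\end{Definition}

For sections $X,X'$ of $T\FF$ we have
$\langle\Theta(X,Y),X'\rangle=\langle Y^\xi,\bar\nabla_XX'\rangle$. Hence a metric is
geodesic if and only if
\begin{equation}
\label{eq:kernel}
T\FF\subset\ker\Theta .
\end{equation}
Equivalently, the Lie derivative of the quadratic form $|\alpha|^2$ along any
section of $\xi$ vanishes on $T\FF$.

\begin{Example}
\label{ex:basic}
The following submanifolds are geodesible with bounded curvature.
\begin{enumerate}
\item[(i)] Stable submanifolds. By definition, these carry one-forms
$\alpha_1,\dots,\alpha_k$ which restrict to a basis of $T^*\FF$ and satisfy
$T\FF\subset\ker d\alpha_i$. Take $\xi=\bigcap\ker\alpha_i$ and
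$|\alpha|^2=\sum\alpha_i^2$. The components of $\Theta$ are the forms $d\alpha_i$,
which are holonomy invariant. Thus \eqref{eq:kernel} is a covariant form of
stability.
\item[(ii)] Lagrangian submanifolds, and more generally geodesible submanifolds
with $\xi$ integrable. Here $\Theta=0$.
\item[(iii)] Geodesible submanifolds of dimension $n+1$. Here $\xi$ has rank two,
so $\Theta$ is the product of $\omega$ and a vector field.
\item[(iv)] Products of geodesible submanifolds with bounded curvature.
\end{enumerate}
\end{Example}

A hypersurface is geodesible exactly when it is stable; see \cite[Section 7]{Us}.
In higher codimension there are many further examples, already in $\R^{2n}$.

\begin{Example}
\label{ex:wild}
Let $L$ be the product of a circle and a closed oriented surface of genus
$r\geq2$. It has a Lagrangian embedding in $\R^6$; see \cite{ALP}. Choose $r$
disjoint circles in the surface whose union does not separate it, and let
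$\beta_1,\dots,\beta_r$ be the dual closed one-forms on $L$, taken with disjoint
supports. For $m\geq1$ and arbitrary smooth functions $K_1,\dots,K_r$ on $\CP^m$, set
$$
M=\Big\{(q,p,w)\in T^*L\times\C^{m+1}\;\Big|\;|w|=1,\
p=\sum K_i([w])\,\beta_i(q)\Big\}\cong L\times S^{2m+1}.
$$
After dilating $L\subset\R^6$, we may regard $M$ as a submanifold of $\R^{2m+8}$.
The Liouville form of $T^*L\times\C^{m+1}$ restricts to
$\lambda=\lambda_0+\sum K_i\beta_i$, where $\lambda_0$ is the standard contact form
on the sphere. Choose vector fields $X_i$ on the sphere with
$i_{X_i}d\lambda_0=dK_i$. The kernel of $d\lambda$ is spanned by the Hopf vector
field and the vectors $v+\sum\beta_i(v)X_i$ with $v\in TL$. Hence $M$ is
coisotropic.

Let $\xi$ be the contact distribution on the spheres, and let $|\alpha|^2$ be the
sum of $\lambda^2$ and a metric on $L$. For a section $X$ of $\xi$, the Lie
derivative of $\lambda$ is $i_X\omega$, which vanishes on $T\FF$. So the metric is
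geodesic. Since $|\Theta(X,Y)|=|\omega(X,Y)|$, the curvature is bounded.

The universal covers of the leaves grow exponentially, so $M$ is not stable. The
Hopf circles are closed leaf-wise geodesics contractible in $M$, so
\cite[Theorem 1.9]{Us} does not apply. The leaves correspond to the orbits of the
group generated by the time-one maps of the $K_i$ on $\CP^m$. If this group acts
minimally, then $M$ contains no smaller closed coisotropic submanifold, for such a
submanifold is a union of leaves. In particular, it contains no closed Lagrangian
submanifold.
\end{Example}

\subsection{Main results}
Recall that $W$ is \emph{geometrically bounded} if it has an almost complex
structure $J$ and a complete metric, with sectional curvature bounded from above and
injectivity radius bounded away from zero, such that $\omega(X,JX)\geq c|X|^2$ and
$|\omega(X,Y)|\leq C|X||Y|$ for some positive constants $c$ and $C$. Closed
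manifolds are included.

\begin{Theorem}
\label{thm:main}
Let $W$ be geometrically bounded and let $M\subset W$ be a closed geodesible
coisotropic submanifold. There is a constant $\Delta>0$ such that the following
holds for every Hamiltonian $H$ displacing $M$.
\begin{enumerate}
\item[(i)] There is a leaf-wise disc $z$ with $0<\omega(z)<\|H\|$.
\item[(ii)] If $\|H\|<\Delta$, then $z$ can be chosen with image in $M$.
\item[(iii)] If $\|H\|<\Delta$ and $M$ has bounded curvature, then there is a sphere
$z\colon S^2\to M$ with $0<\omega(z)<\|H\|$.
\end{enumerate}
\end{Theorem}

The next two corollaries are immediate.

\begin{Corollary}
\label{cor:positive}
In the setting of Theorem \ref{thm:main}, assume that the group
$\omega(\pi_2(M))\subset\R$ is discrete. Then $e(M)>0$ if $M$ has bounded curvature,
or if $\pi_1(F)\to\pi_1(M)$ is injective for every leaf $F$.
\end{Corollary}

\begin{Corollary}
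\label{cor:loop}
In the setting of Theorem \ref{thm:main}, assume that $\omega|_{\pi_2(W)}=0$ and that
$H$ displaces $M$. Then some leaf $F$ contains a loop which has infinite order in
$\pi_1(F)$, is contractible in $W$, and bounds symplectic area in $(0,\|H\|)$. In
particular, every closed geodesible coisotropic submanifold of $\R^{2n}$ has a leaf
on which the Liouville form is not exact.
\end{Corollary}

By Example \ref{ex:basic}(i), these corollaries contain all three assertions of
\cite[Theorem 2.7]{Gi07}. The first case of Corollary \ref{cor:positive} also covers
Example \ref{ex:wild}. The second case contains the positivity assertion of
\cite[Theorem 1.9]{Us}; see Remark \ref{rmk:usher}.

\begin{Remark}
The upper bound in Theorem \ref{thm:main}(i) is sharp: the unit sphere in $\R^{2n}$
has displacement energy $\pi$, and its leaf-wise discs have area in $\pi\mathbb Z$.
Without the assumption on $\pi_2(W)$, the boundary of $z$ may be contractible in its
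leaf. For instance, the graph of the Hopf map is a displaceable Lagrangian sphere in
$\C^{m+1}\times\overline{\CP^m}$. If $\omega(\pi_2(W))$ is dense in $\R$, assertion
(i) is trivial, and the content of the theorem lies in (ii) and (iii).
\end{Remark}

Our second theorem restricts the transverse geometry of $\FF$ instead. The foliation
is \emph{Riemannian} if $M$ has a \emph{bundle-like} metric, i.e., one for which all
linear holonomy maps are isometries. We call it \emph{transversely affine} if its
local leaf spaces have Darboux coordinates in which the transition maps are affine.

\begin{Theorem}
\label{thm:riem}
Let $W$ be geometrically bounded and let $M\subset W$ be a closed coisotropic
submanifold whose characteristic foliation is Riemannian or transversely affine. Then
$e(M)>0$.
\end{Theorem}

Fibrations are Riemannian, so this extends the positivity results of \cite{Ch,Zi} to
foliations whose leaves may be dense.

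\section{The graph of the characteristic foliation}
\label{sec:graph}

\subsection{Preliminaries}
By the \emph{graph} $\Gamma$ of $\FF$ we mean its monodromy groupoid: the set of
leaf-wise paths modulo leaf-wise homotopy with fixed end-points; see \cite{MM}. It is
a manifold of dimension $2n$, in general not Hausdorff. A chart near the class of a
path is obtained by moving this path, with its end-points, through nearby leaf-wise
paths. The end-point map
$$
\iota=(\iota_0,\iota_1)\colon\Gamma\to M\times M
$$
is an immersion. If $\iota(g)=(x,y)$ and $h_g$ is the linear holonomy along $g$, then
\begin{equation}
\label{eq:tangent}
\iota_*T_g\Gamma=\{(X,Y)\in T_xM\times T_yM\mid Y^\xi=h_gX^\xi\}.
\end{equation}
Thus $\iota$ is a Lagrangian immersion into
$$
(Z,\Omega)=(W\times W,\,-\omega\oplus\omega).
$$

Let $\ell(g)$ be the length of a shortest path in the class $g$. The leaves are
complete, so $\{\ell\leq R\}$ is the image of the radius-$R$ disc bundle of $T\FF$
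under the map sending a vector to the class of its leaf-wise geodesic. Therefore the
sets $\{\ell\leq R\}$ are compact, and $\Gamma$ is second countable.

The next lemma belongs to foliation theory; cf.\ \cite{BH,Wi,Wo}. We include a proof,
which uses the horizontal transport of Blumenthal and Hebda.

\begin{Lemma}
\label{lemma:hausdorff}
If the metric on $M$ is geodesic or bundle-like, then $\Gamma$ is Hausdorff.
\end{Lemma}

\begin{proof}
Let $\sigma_0$ be a smooth map of $D^2$ to a leaf, let $w_0\in D^2$, and let
$c\colon[0,1]\to M$ be a horizontal path starting at $\sigma_0(w_0)$. We claim that
$\sigma_0$ can be \emph{slid} along $c$: there is a smooth family $\sigma_\tau$ of maps
of $D^2$ to leaves with $\p_\tau\sigma_\tau\in\xi$ and $\sigma_\tau(w_0)=c(\tau)$.

Consider any continuous map $\sigma$ of $D^2$ to a leaf. Since $D^2$ is simply
connected, holonomy identifies the local leaf spaces at all points $\sigma(w)$ with a
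single one. This gives submersions $P_w$ from neighborhoods of $\sigma(w)$, of uniform
size, to this leaf space. They are constant on plaques and locally independent of $w$.
Suppose that $\sigma_{\tau_0}$ has been constructed and is uniformly close to $\sigma$.
Then the family continues for a time depending only on $\sigma$ and $c$: let
$\tau\mapsto\sigma_\tau(w)$ be the horizontal lift of $P_{w_0}(c(\tau))$ under $P_w$.

For any path $a$ in $D^2$ from $w_0$ to $w$, the vector $\p_\tau\sigma_\tau(w)$ is the
image of $\dot c(\tau)$ under the linear holonomy along $\sigma_\tau\circ a$. For a
bundle-like metric this map is an isometry. For a geodesic metric, the length of
$\sigma_\tau\circ a$ is independent of $\tau$ by \eqref{eq:structure} and
\eqref{eq:kernel}. In both cases
\begin{equation}
\label{eq:speed}
|\p_\tau\sigma_\tau(w)|\leq C|\dot c(\tau)|,
\end{equation}
where $C$ depends only on an upper bound for the length of $\sigma_0\circ a$. Hence, at
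the end of its interval of existence, $\sigma_\tau$ converges uniformly to a continuous
map to a leaf, and the family can be continued. This proves the claim.

Suppose now that two distinct points of $\Gamma$ cannot be separated. They have the same
end-points. Composing one with the inverse of the other, we obtain a loop $\eta$, not
contractible in its leaf, which is a $C^1$-limit of loops $\eta_j$ bounding discs in
their leaves. Join $\eta_j(0)$ to the plaque through $\eta(0)$ by a horizontal path
whose length tends to zero, and slide the disc along it. Applying \eqref{eq:speed} to
arcs $a$ in $\p D^2$, we see that the boundaries $\eta_j'$ of the new discs converge
uniformly to $\eta$. They start on the same plaque as $\eta$, so for large $j$ they run
through the same chain of plaques. Then $\eta$ is homotopic in its leaf to the
contractible loop $\eta'_j$, a contradiction.
\end{proof}

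\subsection{The length estimate}
The \emph{leaf-wise length} of a path $c$ in $M$ is
$$
\CL(c)=\int|\alpha(\dot c)| .
$$
It vanishes on horizontal paths, however long they are.

\begin{Lemma}
\label{lemma:length}
Let the metric be geodesic. Then $\ell\colon\Gamma\to[0,\infty)$ is continuous and
proper, and for every smooth path $\gamma\colon[0,1]\to\Gamma$,
\begin{equation}
\label{eq:length}
|\ell(\gamma(1))-\ell(\gamma(0))|\leq\CL(\iota_0\gamma)+\CL(\iota_1\gamma).
\end{equation}
In particular, $\Gamma$ is complete in the metric induced by $\iota$.
\end{Lemma}

\begin{proof}
The function $\ell$ is upper semicontinuous by the description of the charts. Its
sublevel sets are compact, and hence closed by Lemma \ref{lemma:hausdorff}. So $\ell$ is
continuous and proper.

Suppose that $\ell(\gamma(\tau_0))>0$. For $\tau$ near $\tau_0$, represent $\gamma(\tau)$
by a smooth family of leaf-wise paths $\sigma_\tau(r)$, $r\in[0,1]$, such that
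$\sigma_{\tau_0}$ is a shortest geodesic in its class. Let $\nu$ be the unit tangent
field of this geodesic. By \eqref{eq:structure} and \eqref{eq:kernel}, at $\tau=\tau_0$,
$$
\frac{d}{d\tau}\length(\sigma_\tau)
=\int_0^1\langle\nabla_\tau\p_r\sigma,\nu\rangle\,dr
=\int_0^1\langle\nabla_r\,\alpha(\p_\tau\sigma),\nu\rangle\,dr
=\langle\alpha(\p_\tau\sigma),\nu\rangle\Big|_{r=0}^{r=1}.
$$
Thus, wherever the continuous function $\ell\circ\gamma$ is positive, its upper right
Dini derivative is at most
$|\alpha(\iota_{0*}\dot\gamma)|+|\alpha(\iota_{1*}\dot\gamma)|$. Integrating this bound
for $\gamma$ and for the reversed path gives \eqref{eq:length}.
\end{proof}

Fix $\delta_M>0$ such that every leaf-wise loop shorter than $\delta_M$ lies in a plaque,
and so is contractible in its leaf.

\begin{Remark}
\label{rmk:usher}
Let the metric be geodesic. The classes of loops which are contractible in $M$ but not in
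their leaves form a closed subset of $\Gamma$, on which $\ell\geq\delta_M$. If this set is
non-empty, $\ell$ attains a minimum on it. A minimizing loop is shortest in its free
homotopy class in the leaf, so it is a closed geodesic. Hence the hypothesis of
\cite[Theorem 1.9]{Us} implies that all leaves are $\pi_1$-injective.
\end{Remark}

\subsection{Teardrops}
In what follows, discs and paths are piecewise smooth, and we make them smooth by
reparametrization when convenient. We write $\Area$ for Riemannian area.

A \emph{teardrop} is a triple $(\gamma,z_0,z_1)$, where $\gamma$ is a path in $\Gamma$
whose end-points $g_-$ and $g_+$ satisfy $\iota(g_-)=\iota(g_+)$, and $z_i$ is a disc in
$W$ bounded by the loop $\iota_i\gamma$. Its \emph{area} is $\omega(z_1)-\omega(z_0)$. The
following construction is modeled on the one used for fibrations in \cite{Zi}.

\begin{Lemma}
\label{lemma:glue}
A teardrop of area $A$ gives rise to a leaf-wise disc of area $A$, contained in the union
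of $M$ and the images of $z_0$ and $z_1$. If $g_-=g_+$, the boundary of this disc is
contractible in its leaf.
\end{Lemma}

\begin{proof}
Cut $\gamma$ into pieces, each represented by a smooth family of leaf-wise paths. At a
division point the two representatives are joined by a leaf-wise homotopy with fixed
end-points. Together these form a map of a square to $M$. Its bottom and top sides are
$\iota_0\gamma$ and $\iota_1\gamma$, up to parametrization, and its vertical sides represent
$g_-$ and $g_+$. Every vertical segment is mapped to a leaf, so the pull-back of $\omega$
vanishes.

Regard $z_0$ and $z_1$ as based null-homotopies and attach them to the bottom and the top.
These two sides have opposite boundary orientations. With a suitable orientation, the
resulting disc has area $\omega(z_1)-\omega(z_0)$. Its boundary consists of a
representative of $g_+$ and a reversed representative of $g_-$.
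\end{proof}

\begin{Lemma}
\label{lemma:closing}
Let the metric be geodesic and satisfy \eqref{eq:bounded}. Let $(\gamma,z_0,z_1)$ be a
teardrop such that $z_0$ lies in $M$ and
$$
\CL(\iota_1\gamma)+C_\Theta\Area(z_0)<\delta_M .
$$
Then $g_-=g_+$.
\end{Lemma}

\begin{proof}
By \eqref{eq:tangent}, a vector $X$ at $\iota_0(g)$ has a unique lift to $T_g\Gamma$ whose
image under $\iota_1$ is horizontal, namely $(X,h_gX^\xi)$. This defines a connection on the
submersion $\iota_0$. By Lemma \ref{lemma:length}, the lift of a path stays in a compact set,
and so exists for all time.

Let $x=\iota_0(g_\pm)$. Parametrize the disc as $z_0(a,b)$ with $(a,b)\in[0,1]^2$, so that
$z_0(a,0)=\iota_0\gamma(a)$ and the other three sides are mapped to $x$. Let $b\mapsto G(a,b)$
be the lift of $b\mapsto z_0(a,b)$ starting at $\gamma(a)$. Then $G(\cdot,1)$ is a path from
$g_-$ to $g_+$ in $\iota_0^{-1}(x)$, and $\iota_1$ maps $\iota_0^{-1}(x)$ onto the leaf through
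$x$ as its universal cover.

Set $\sigma=\iota_1\circ G$. Since $\alpha(\p_b\sigma)=0$, it follows from
\eqref{eq:structure}, \eqref{eq:kernel}, \eqref{eq:tangent} and \eqref{eq:bounded} that
$$
|\nabla_b\,\alpha(\p_a\sigma)|
=\big|\Theta\big(h_G(\p_bz_0)^\xi,\,h_G(\p_az_0)^\xi\big)\big|
\leq C_\Theta\,|\p_az_0\wedge\p_bz_0| .
$$
Integrating over the square, we find that the leaf-wise loop $\sigma(\cdot,1)$ has length at
most $\CL(\iota_1\gamma)+C_\Theta\Area(z_0)<\delta_M$. It is therefore contractible in its
leaf, and its lift $G(\cdot,1)$ is closed.
\end{proof}

\subsection{Uniform immersions}
Let $\iota\colon\Lambda\to M\times M\subset Z$ be a Lagrangian immersion of a non-empty, second
countable Hausdorff manifold without boundary. We call it \emph{uniform} if there is a
$C^\infty$-compact set $\CK$ of embeddings of the closed unit ball $B^{2n}$ into $M\times M$
such that every point of $\Lambda$ is the center of a chart $\Phi\colon B^{2n}\to\Lambda$ with
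$\iota\circ\Phi\in\CK$. Replacing $\CK$ by the closure of the set of these compositions, we may
assume that its elements are Lagrangian.

By compactness of $\CK$, there is $\delta_\CK>0$ such that a path of length at most
$\delta_\CK$ starting at the center of such a chart stays in its interior. In particular,
$\Lambda$ is complete in the induced metric.

\begin{Lemma}
\label{lemma:uniform}
If $\FF$ is Riemannian or transversely affine, then a uniform Lagrangian immersion into
$M\times M$ exists.
\end{Lemma}

\begin{proof}
For a bundle-like metric take $\Lambda=\Gamma$, which is Hausdorff by Lemma
\ref{lemma:hausdorff}. Geodesics orthogonal to the leaves project to geodesics of the local leaf
spaces, \cite{Re}. Let $\sigma$ be a leaf-wise path from $x$ to $y$, and let $h_r$ be the linear
holonomy along $\sigma|_{[0,r]}$. Then $r\mapsto\exp_{\sigma(r)}(h_rX)$ is a leaf-wise path for
all $X\in\xi_x$ in a ball whose radius does not depend on $\sigma$.

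For small $X\in\xi_x$ and $Y\in T_x\FF$, transport $Y$ along the geodesic to $\exp_xX$, project
it to $T\FF$, and apply the leaf-wise exponential map. Denote the resulting point by $Q_x(X,Y)$.
Adding these short leaf-wise geodesics to the two ends of the path above, we obtain a map $\Phi$
to $\Gamma$ with $\Phi(0)=[\sigma]$ and
$$
\iota\circ\Phi(X,Y_0,Y_1)=\big(Q_x(X,Y_0),\,Q_y(h_1X,Y_1)\big).
$$
The right-hand side has injective differential at the origin. It depends only on $x$, $y$ and the
isometry $h_1$, and these range over a compact manifold. On a ball of small fixed radius, such
maps therefore form a compact set of embeddings.

If $\FF$ is transversely affine, let $\hat M\to M$ be the bundle of Lagrangian subspaces of
$TM/T\FF$. Take the inverse images in $M$ of affine Lagrangian planes in the local leaf spaces,
and lift them to $\hat M$ by their tangent spaces. They are the plaques of a smooth foliation of
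the closed manifold $\hat M$. A leaf $N$ of this foliation projects to $M$ by a Lagrangian
immersion into $W$. A finite foliated atlas of $\hat M$ shows that $\Lambda=N\times N$ is uniform.
\end{proof}

\section{Displacement and holomorphic half-planes}
\label{sec:curves}

\subsection{Conventions}
Let $W$ be geometrically bounded and fix a metric on $M$. The bundle $\xi$ is a symplectic
subbundle of $TW|_M$. Changing $J$ near $M$, which preserves geometric boundedness, we may thus
assume that
$$
J\xi=\xi .
$$
On $Z$ we use $\JJ=-J\oplus J$, which is tamed by $\Omega$. Derivatives of maps are measured in
the metrics $\omega(X,JX)$ and $\Omega(X,\JJ X)$. These are uniformly equivalent to the given
complete metrics, and holomorphic maps are conformal for them. We write $s+it$ for the coordinate
on $\C$, and $\HH$ for the closed upper half-plane. The energy of a map $u$ is
$E(u)=\int|\p_su|^2\,ds\,dt$, and $i_{X_H}\omega=-dH$.

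We need the monotonicity lemma, \cite[Proposition 4.3.1]{Si}: there are $r_0,c_0>0$ such that a
compact, connected, non-constant $J$-holomorphic curve which passes through $x$ and has no
boundary in the ball $B(x,r)$, $r\leq r_0$, has area at least $c_0r^2$ in this ball. We also use
removal of interior singularities and the local elliptic estimates for maps with bounded gradient
and totally real boundary conditions; see \cite[Chapter 4 and Appendix B]{MS}.

\subsection{A reverse isoperimetric inequality}
The next lemma holds for every closed coisotropic submanifold.

\begin{Lemma}
\label{lemma:reverse}
There is a constant $C_M$ with the following property. Let $D$ be $\HH$ or a compact convex domain
in $\C$ with smooth boundary, and let $\chi\colon D\to[0,1]$ be smooth with compact support. Let
$u\colon(D,\p D)\to(W,M)$ be a smooth map which is holomorphic for $J$, or for $-J$, on
$\supp\chi$. Then
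\begin{equation}
\label{eq:reverse}
\int_{\p D}\chi\,|\alpha(\dot u)|\leq
C_M\int_D\Big(\chi\,|du|^2+|\nabla\chi|\,|du|+|\Delta\chi|\min\{1,\dist(u,M)\}\Big),
\end{equation}
where $\dot u$ is the derivative along $\p D$ and $\Delta\chi$ is the Laplacian of $\chi$. If
$D=\HH$ and $u$ is holomorphic everywhere and has finite energy, then
\begin{equation}
\label{eq:reverse2}
\CL(u|_\R)\leq C_M\,E(u).
\end{equation}
\end{Lemma}

\begin{proof}
Choose $f_1,\dots,f_N\in C_c^\infty(W)$ which vanish on $M$ and whose differentials span the
conormal bundle of $M$. The kernel of the map $X\mapsto(df_i(JX))_i$ on $TM$ is
$\{X\in TM\mid JX\in TM\}$. It contains $\xi$. It meets $T\FF$ trivially, because
$\omega(X,JX)>0$ for $X\neq0$. Hence it equals $\xi$, and
\begin{equation}
\label{eq:detect}
|\alpha(X)|\leq C\sum_i|df_i(JX)|\quad\text{for all }X\in TM.
\end{equation}

Next, every compactly supported smooth function $\psi$ on $D$ vanishing on $\p D$ satisfies
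\begin{equation}
\label{eq:green}
\int_{\p D}|\p_\nu\psi|\leq\int_D|\Delta\psi| ,
\end{equation}
where $\p_\nu$ is the normal derivative. Indeed, we may assume that $D$ is compact. Extend a smooth
function $\phi\colon\p D\to[-1,1]$ harmonically. Then $|\phi|\leq1$ on $D$, and Green's formula gives
$\int_{\p D}\phi\,\p_\nu\psi=\int_D\phi\,\Delta\psi$. Taking the supremum over $\phi$ proves
\eqref{eq:green}.

Apply this to $\psi=\chi\cdot(f_i\circ u)$. On $\p D$ we have
$|\p_\nu\psi|=\chi\,|df_i(J\dot u)|$. On $\supp\chi$,
$$
\Delta(f_i\circ u)\,ds\wedge dt=\pm\,u^*d(df_i\circ J),
$$
so that $|\Delta(f_i\circ u)|\leq C|du|^2$. Moreover, $|d(f_i\circ u)|\leq C|du|$ and
$|f_i\circ u|\leq C\min\{1,\dist(u,M)\}$. Summing over $i$ and using \eqref{eq:detect}, we obtain
\eqref{eq:reverse}.

For \eqref{eq:reverse2}, take $\chi(w)=\chi_0(|w|/r)$, where $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on
$[2,\infty)$. The last two terms of \eqref{eq:reverse} are supported in the half-annulus
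$A_r=\{r\leq|w|\leq2r\}$. The distance from $u(w)$ to $M$ is at most the length of the image of the
semicircle through $w$. Hence both terms are bounded by
$$
Cr^{-1}\int_{A_r}|du|\leq C'\|du\|_{L^2(A_r)},
$$
which tends to zero as $r\to\infty$.
\end{proof}

\subsection{Existence of a sphere or a half-plane}

\begin{Proposition}
\label{prop:bubble}
Let $H$ displace $M$, and let $\iota\colon\Lambda\to M\times M$ be either
\begin{enumerate}
\item[(a)] the graph $\Gamma$, the metric on $M$ being geodesic, or
\item[(b)] a uniform Lagrangian immersion.
\end{enumerate}
Assume that $W$ contains no non-constant $J$-holomorphic sphere of area at most $\|H\|$. Then there
is a $\JJ$-holomorphic map $v\colon(\HH,\R)\to(Z,M\times M)$ with
$$
\max|dv|=1\quad\text{and}\quad E(v)\leq\|H\| .
$$
In case (a), $v|_\R=\iota\circ\gamma$ for a smooth path $\gamma$ contained in a compact subset of
$\Gamma$. In case (b), for each $s\in\R$ the interval $[s-\delta_\CK,s+\delta_\CK]$ is mapped into the
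image of an element of $\CK$ centered at $v(s)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the moduli space.} Reparametrizing time, which does not change $\|H\|$, we may assume
that $H_t=0$ for $t$ near $0$ and $1$. If $y\colon[0,1]\to W$ has both end-points on $M$, then the path
$(\varphi_H^t)^{-1}(y(t))$ joins the disjoint compact sets $M$ and $\varphi_H^{-1}(M)$. Hence
\begin{equation}
\label{eq:kappa}
\int_0^1|\dot y-X_{H_t}(y)|^2\,dt\geq\kappa
\end{equation}
for some $\kappa>0$ independent of $y$. Fix $R$ with $2R\kappa>\|H\|$ and a compact convex domain $D$
with smooth boundary such that
$$
[-R-1,R+1]\times[0,1]\subset D\subset\R\times[0,1].
$$
Let $\beta\colon\R\to[0,1]$ be a smooth function supported in $(-R-1,R+1)$, equal to one on $[-R,R]$,
and monotone on either side of this interval. Fix $w_*\in\p D$, $g_*\in\Lambda$ and $p>2$.

Consider the pairs $(u,\gamma)$, where $u=(u_0,u_1)\in W^{1,p}(D,Z)$ and $\gamma\colon\p D\to\Lambda$ is
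continuous, such that
$$
u|_{\p D}=\iota\circ\gamma\quad\text{and}\quad\gamma(w_*)=g_* .
$$
Let $\CB$ be the path component of the constant pair. Near each point of $\p D$, the lift $\gamma$
selects an embedded Lagrangian branch of $\iota$. So $\CB$ is a Banach manifold, and the local analysis
is the same as for an embedded boundary condition. Let $\CM$ be the set of triples
$(\theta,u,\gamma)\in[0,1]\times\CB$ satisfying
\begin{equation}
\label{eq:floer}
\p_su+\JJ\Big(\p_tu-\theta\beta(s)\big(0,X_{H_t}(u_1)\big)\Big)=0 .
\end{equation}
Solutions are smooth. The Hamiltonian term vanishes on a fixed neighborhood of $\p D$.

Since $\iota$ is Lagrangian, $\int_Du^*\Omega=0$ on $\CB$. For a solution we therefore have
\begin{equation}
\label{eq:energy}
E(u)=\int_Du^*\Omega-\theta\int_D\beta\,\p_s\big(H_t(u_1)\big)
=\theta\int_D\beta'(s)H_t(u_1)\leq\theta\|H\| .
\end{equation}
Consequently, $\int_D|du|^2$ is bounded on $\CM$. Furthermore, the maps $u$ take values in a fixed
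compact set. Indeed, a component $u_i$ which went far from $M\cup\supp H$ would pass through the centers
of many disjoint balls of radius $r_0$ in which it is holomorphic. This would contradict
\eqref{eq:energy} and monotonicity.

\emph{Step 2: $\CM$ is not compact.} By \eqref{eq:energy}, the only solution with $\theta=0$ is the
constant one. Its linearization is the standard Cauchy--Riemann operator on maps
$(D,\p D)\to(\C^{2n},\R^{2n})$ vanishing at $w_*$, which is an isomorphism. There are no solutions with
$\theta=1$, for \eqref{eq:kappa} would give $E(u)\geq2R\kappa>\|H\|$.

The set $\CM$ is the zero set of a Fredholm section of index one over $[0,1]\times\CB$. Suppose that it
is compact. Then the section is proper on a closed neighborhood of $\CM$. Make it transverse there by a
small perturbation which vanishes near $\theta=0$ and $\theta=1$. The new zero set is a compact
one-dimensional manifold with exactly one boundary point, which is impossible.

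\emph{Step 3: the gradient is unbounded.} Suppose that $|du|$ is bounded on $\CM$. Then the loops $\gamma$
pass through $g_*$ and have uniformly bounded speed. In both cases $\Lambda$ is complete, so they stay in
a compact set. The Arzel\`a--Ascoli theorem and the elliptic estimates now show that $\CM$ is compact,
contrary to Step 2. Thus there are solutions $(\theta_j,u^j,\gamma^j)$ with
$$
m_j=\max|du^j|=|du^j(w_j)|\to\infty .
$$

\emph{Step 4: in case (a), the boundary does not escape.} Fix a function $\chi$ which equals one on
$\p D$ and is supported where the Hamiltonian term vanishes. Apply \eqref{eq:reverse} to $u_0$ and $u_1$.
Since $\int_D|du|^2$ is bounded on $\CM$, so are $\CL(\iota_0\gamma)$ and $\CL(\iota_1\gamma)$. By Lemma
\ref{lemma:length},
$$
\max_{\p D}\,\ell\circ\gamma\leq\ell(g_*)+\CL(\iota_0\gamma)+\CL(\iota_1\gamma).
$$
Hence all loops $\gamma$ lie in one compact subset of $\Gamma$, although the gradient is unbounded.

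\emph{Step 5: rescaling.} We pass to subsequences as needed. Suppose that
$m_j\dist(w_j,\p D)\to\infty$. Then the maps $u^j(w_j+w/m_j)$ converge to a non-constant
$\JJ$-holomorphic plane with relatively compact image and energy at most $\|H\|$. It extends to a sphere.
One of its two components, with the orientation reversed if necessary, is a non-constant $J$-holomorphic
sphere of area at most $\|H\|$. This was excluded.

So $m_j\dist(w_j,\p D)$ is bounded. Dilate $D$ by the factor $m_j$ about a boundary point nearest to
$w_j$, and apply a rigid motion so that the resulting domains converge smoothly to $\HH$. On each bounded
set, the rescaled maps are eventually holomorphic and have gradient at most one. In case (a), the
rescaled lifts have speed at most one and lie in a compact set, so they converge locally uniformly to a
path $\gamma$. In case (b), the boundary arc within distance $\delta_\CK$ of any boundary point is mapped
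into the image of an element of $\CK$ centered at the image of that point, and $\CK$ is compact.

In either case the local boundary conditions converge smoothly along a subsequence. By the elliptic
estimates and a diagonal argument, the rescaled maps converge in $C^\infty_{loc}$, up to the boundary, to
a map $v$ with the asserted boundary behavior. We have $|dv|\leq1$, with equality at the limit of the
rescaled points $w_j$, and $E(v)\leq\|H\|$ by \eqref{eq:energy}.
\end{proof}

\section{Proofs of the displacement theorems}
\label{sec:proofs}
Fix $\rho\in(0,r_0]$ so small that the closed $2\rho$-neighborhood $U$ of $M$ is tubular, with projection
$P\colon U\to M$. Set
$$
\hbar=c_0\rho^2 .
$$
By monotonicity, every non-constant $J$-holomorphic sphere has area at least $\hbar$.

The self-intersections of $\iota$ may be very degenerate, and we do not claim that the half-plane $v$
has a limit at infinity. The following weaker fact is enough.

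\begin{Lemma}
\label{lemma:confine}
Let $v\colon(\HH,\R)\to(Z,M\times M)$ be $\JJ$-holomorphic with finite energy. There are radii
$r_j\to\infty$ such that the lengths of the images of the semicircles $|w|=r_j$ tend to zero. If
$E(v)<\hbar$, then $v(\HH)\subset U\times U$.
\end{Lemma}

\begin{proof}
Let $l(r)$ be the length of the image of the semicircle of radius $r$. The Cauchy--Schwarz inequality
gives $\int_0^\infty l(r)^2\,dr/r\leq\pi E(v)$, which implies the first assertion.

For large $j$, each component $v_i$ maps the boundary of the half-disc of radius $r_j$ into the
$\rho$-neighborhood of $M$. If the image of the half-disc left $U$, it would contain a point at distance
$2\rho$ from $M$. Its area would then be at least $\hbar$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a geodesic metric on $M$, satisfying \eqref{eq:bounded} if $M$ has bounded curvature. For small
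$\eps>0$, the Hamiltonian $H'=(1-\eps)H$ still displaces $M$, and $\|H'\|<\|H\|$.

Suppose first that there is a non-constant $J$-holomorphic sphere of area at most $\|H'\|$. Joining it to
a point of $M$ by a path, we obtain a leaf-wise disc with constant boundary, and (i) holds. This case does
not occur when $\|H\|<\hbar$.

Otherwise, Proposition \ref{prop:bubble}(a) provides $v=(v_0,v_1)$ and $\gamma$ with
$$
0<E:=E(v)\leq\|H'\|<\|H\| .
$$
Take $r_j$ as in Lemma \ref{lemma:confine}. Since $\gamma$ stays in a compact subset of $\Gamma$, we may
assume that $\gamma(\pm r_j)\to g_\pm$. The points $v(-r_j)$ and $v(r_j)$ are joined by arcs whose lengths
tend to zero, so $\iota(g_-)=\iota(g_+)$.

Extend $\gamma|_{[-r_j,r_j]}$ by two arcs of length $o(1)$ to a path $\gamma_j$ from $g_-$ to $g_+$. The
images of these arcs under $\iota$ and the image of the semicircle under $v$ form a loop of length $o(1)$
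through $\iota(g_\pm)$. Fill it by a disc of Riemannian area $o(1)$ in a small ball, and attach this disc
to the restriction of $v$ to the half-disc. We obtain a disc $(z_0^j,z_1^j)$ in $Z$ bounded by
$\iota\circ\gamma_j$, that is, a teardrop. Since $v^*\Omega=|\p_sv|^2\,ds\wedge dt$, its area is
$$
A_j=E+o(1).
$$
For large $j$ we have $0<A_j<\|H\|$, and Lemma \ref{lemma:glue} proves (i).

Now let $\|H\|<\hbar$. By Lemma \ref{lemma:confine}, the discs $z_i^j$ lie in $U$ for large $j$. They are
homotopic, relative to the boundary, to $P\circ z_i^j$. Thus $(\gamma_j,P\circ z_0^j,P\circ z_1^j)$ is a
teardrop of area $A_j$ whose discs lie in $M$, and Lemma \ref{lemma:glue} proves (ii) for any
$\Delta\leq\hbar$.

Finally, assume also that \eqref{eq:bounded} holds. By \eqref{eq:reverse2}, applied to $v_1$,
$$
\CL(\iota_1\gamma_j)\leq C_ME+o(1).
$$
The Riemannian area of $v_0$ equals its energy, which is at most $E$. Hence
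$$
\Area(P\circ z_0^j)\leq C_PE+o(1),
$$
where $C_P$ depends only on $P$ and the metrics. Set
$$
\Delta=\min\Big\{\hbar,\ \frac{\delta_M}{C_M+C_\Theta C_P}\Big\}.
$$
This constant is independent of $H$. If $\|H\|<\Delta$, then Lemma \ref{lemma:closing} applies for large
$j$ and gives $g_-=g_+$. By Lemma \ref{lemma:glue}, the boundary of the disc found in (ii) is contractible
in its leaf. Capping it in the leaf adds no symplectic area and produces a sphere in $M$ of area
$A_j\in(0,\|H\|)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
Choose a uniform immersion by Lemma \ref{lemma:uniform}. Let $H$ displace $M$ and assume that
$\|H\|<\hbar$. Proposition \ref{prop:bubble}(b) gives a half-plane $v$ with $\max|dv|=1$ and
$E(v)\leq\|H\|$. By Lemma \ref{lemma:confine}, $v$ takes values in the compact set $U\times U$.

On boundary intervals of fixed length, $v$ satisfies Lagrangian boundary conditions taken from the compact
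set $\CK$. The interior and boundary elliptic estimates therefore bound the second derivatives of $v$ on
$\HH$ by a constant depending only on $\CK$ and $J|_U$. It follows that $|dv|\geq1/2$ at all points of
$\HH$ within distance $r_1$ of a point where $|dv|=1$, with $r_1>0$ independent of $H$. Hence
$\|H\|\geq E(v)\geq\pi r_1^2/8$, and
$$
e(M)\geq\min\{\hbar,\,\pi r_1^2/8\}>0. \qedhere
$$
\end{proof}

\begin{Remark}
\label{rmk:open}
It remains open whether $e(M)>0$ for every geodesible $M$. By Theorem \ref{thm:main}(ii), a counterexample
would contain leaf-wise discs of arbitrarily small positive area. If $\omega(\pi_2(M))$ is discrete, for
instance in $\R^{2n}$, it would also have dimension at least $n+2$, unbounded curvature, and a leaf which
is not $\pi_1$-injective. The step that we cannot carry out in general is Lemma \ref{lemma:closing}. Without
\eqref{eq:bounded}, transport around a disc of small area is an isometry of the universal cover of a leaf
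which may move distant points far.
\end{Remark}

\end{document}
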